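\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{}[section]
\newcommand{\step}[1]{\bigskip\noindent\textit{#1}\bigskip}

\begin{document}

\title{Coloring graphs with finitely many forbidden induced subgraphs: there is no dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every nontrivial problem in NP is polynomially equivalent to three-coloring the graphs in some class defined by finitely many forbidden induced subgraphs. One of the forbidden graphs can be prescribed, provided it is not a disjoint union of paths. The same holds for four-coloring within the graphs with no induced seven-vertex path, and for $k$-coloring, $k\geq 5$, within the graphs with no induced six-vertex path. Thus, unless P${}={}$NP, the known dichotomies between polynomial and NP-complete cases of coloring do not extend from one forbidden graph to finitely many, and no algorithm recognizes the polynomial cases. Unconditionally, it is undecidable whether such a class has finitely many minimal obstructions to $k$-coloring.
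\end{abstract}

\section{Introduction}

Let us first fix our terminology. Graphs are finite and have no loops or parallel edges. A graph $G$ \textit{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and otherwise $G$ is \textit{$H$-free}. It is \textit{$\mathcal F$-free} if it contains no member of the family $\mathcal F$. We write $P_t$ for the $t$-vertex path. A \textit{linear forest} is a disjoint union of paths, and the \textit{claw} is $K_{1,3}$. The $k$-COLORING problem asks whether a graph has a proper coloring with $k$ colors; in the COLORING problem, $k$ is part of the input. A \textit{minimal obstruction to $k$-coloring} is a graph that is not $k$-colorable, although all its proper induced subgraphs are.

A language $L\subseteq\{0,1\}^*$ is \textit{nontrivial} if both $L$ and its complement are non-empty. Two problems are \textit{polynomially equivalent} if each has a polynomial time many-one reduction to the other.

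The complexity of coloring $H$-free graphs has been studied in great detail. Results of Kami\'nski and Lozin \cite{KL}, Holyer \cite{Holyer}, and Leven and Galil \cite{LG} give:

\begin{theorem}\label{old1}
If $k\geq 3$ and $H$ is not a linear forest, then $k$-COLORING is NP-complete for $H$-free graphs.
\end{theorem}

\noindent For paths and at least four colors, the answer is due to Ho\`ang, Kami\'nski, Lozin, Sawada and Shu \cite{P5}, Chudnovsky, Spirkl and Zhong \cite{P6}, and Huang \cite{Huang}:

\begin{theorem}\label{old2}
Let $k\geq 4$. Then $k$-COLORING for $P_t$-free graphs is solvable in polynomial time if $t\leq 5$ or $(k,t)=(4,6)$, and is NP-complete otherwise.
\end{theorem}

\noindent For three colors, Chudnovsky, Maceli and Zhong \cite{CMZ} completed a polynomial time algorithm for $P_7$-free graphs; see also \cite{P7}. Pilipczuk, Pilipczuk and Rz\k{a}\.zewski \cite{PPR} later proved:

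\begin{theorem}\label{old3}
For every linear forest $H$, the $3$-COLORING problem for $n$-vertex $H$-free graphs is solvable in time $n^{O(\log^2 n)}$.
\end{theorem}

Further classification results for one forbidden graph appear in \cite{CHS,Rz}. All of these belong to a larger program, which is to determine the complexity of coloring $\mathcal F$-free graphs for every finite family $\mathcal F$. It goes back to Kr\'al', Kratochv\'il, Tuza and Woeginger \cite{KKTW}, who settled COLORING for $|\mathcal F|=1$, and it is surveyed in \cite{survey}. It was known that the hard classes have a complicated boundary \cite{boundary}. As far as we know, however, it was open whether every finite family gives a polynomial or an NP-complete problem, and whether one can tell which from the family.

We answer both questions in the negative. Say that $k$-COLORING is \textit{universal} for $H$-free graphs if for every nontrivial language $L$ in NP there is a finite family $\mathcal F$, with $H\in\mathcal F$, such that $k$-COLORING for $\mathcal F$-free graphs is polynomially equivalent to $L$. Our main result is:

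\begin{theorem}\label{main}
The $k$-COLORING problem is universal for $H$-free graphs in each of the following cases:
\begin{enumerate}
\item $k=3$ and $H$ is not a linear forest;
\item $k=4$ and $H$ contains $P_7$;
\item $k\geq 5$ and $H$ contains $P_6$.
\end{enumerate}
\end{theorem}

\noindent By \ref{old2} and \ref{old3}, this is best possible when $k=3$ and when $H$ is a path:

\begin{theorem}\label{sharp}
Let $k\geq 3$, and assume that $k=3$ or $H$ is a path. Then $k$-COLORING for $H$-free graphs is either solvable in quasi-polynomial time, or universal.
\end{theorem}

\noindent The construction is effective, which has the following consequences.

\begin{theorem}\label{conseq}
Let $k$ and $H$ be as in \ref{main}, and let $\mathcal F$ range over the finite families with $H\in\mathcal F$.
\begin{enumerate}
\item If P${}\neq{}$NP, then for some $\mathcal F$, $k$-COLORING for $\mathcal F$-free graphs is neither in P nor NP-complete.
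\item If P${}\neq{}$NP, then it is undecidable whether $k$-COLORING for $\mathcal F$-free graphs is in P, and whether it is NP-complete.
\item It is undecidable whether all $\mathcal F$-free graphs are $k$-colorable, and whether there are finitely many $\mathcal F$-free minimal obstructions to $k$-coloring.
\end{enumerate}
With $H$ the claw, the first two statements also hold for COLORING.
\end{theorem}

\noindent Nor does it help to bound the number of forbidden graphs by a large constant. It is enough to vary one of them:

\begin{theorem}\label{one}
There is a finite family $\mathcal F_0$ such that for every nontrivial language $L$ in NP there is a graph $H$ for which $3$-COLORING for $(\mathcal F_0\cup\{H\})$-free graphs is polynomially equivalent to $L$.
\end{theorem}

\noindent Our families are large. We make no claim about $|\mathcal F|=2$, or about whether \ref{old3} can be improved to polynomial time.

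Let us describe the idea of the proof. We encode a computation by a tiling of a rectangle, turn the rectangle into a graph, and forbid all small graphs that occur in no graph so obtained. The difficulty is that the resulting class is closed under deleting vertices. It contains rectangles with arbitrary sets of constraints removed, and fragments that only locally resemble rectangles, and coloring these could be NP-hard whatever $L$ is. We therefore make every incomplete structure colorable. Two signals travel through the rectangle, one through its black cells and one through its white cells. A signal switches on the constraints of each cell it visits, at least one signal must be sent, and a signal that completes its journey sends the other. In an intact rectangle all constraints are thus switched on. But at a missing vertex one of the signals can be stopped. The other is then never sent, and the constraints of cells of one color are trivial to satisfy.

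Several ingredients are borrowed. Absence of a dichotomy has been proved for other families of problems by capturing all of NP and applying Ladner's theorem \cite{Ladner}; see \cite{FV,KN}. There the problem varies, while here only the class of inputs does. Braunfeld \cite{Braunfeld} encoded tilings by forbidden induced subgraphs to show that the joint embedding property is undecidable. Our signals play the role of the reduction to minimally unsatisfiable formulas of Papadimitriou and Wolfe \cite{PW}, in a form that can be enforced locally. Finally, we use the edge-coloring components of Holyer \cite{Holyer}, and the reduction of Huang \cite{Huang}.

\bigskip

\noindent The sections are arranged as follows. In Section 2 we pass from languages to formulas, and in Section 3 from formulas to labeled graphs. In Section 4 we prove \ref{lemma}, which deals with incomplete structures and is the core of the argument. In Sections 5 and 6 we remove the labels, first for three colors and then for graphs with no long induced path. In Section 7 we deduce the results stated above.

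\section{Boards}

In this section we associate a formula with each rectangle.

A \textit{board} is a pair $B=(w,b)$, where $w=w_0\ldots w_{a-1}$ is a binary word of even length $a\geq 4$, and $b\geq 4$. Its \textit{cells} are the pairs $(i,j)$ with $0\leq i<a$ and $0\leq j<b$, and its \textit{size} is $ab$. A cell is \textit{black} if $i+j$ is even, and \textit{white} otherwise. Two cells at distance one \textit{share a side}; we ignore the sides on the border of the board. The \textit{type} of $(i,j)$ records
\begin{itemize}
\item the residues of $i$ and $j$ modulo $6$,
\item which of the equations $i=0$, $i=1$, $i=a-1$, $j=0$, $j=1$, $j=b-1$ hold, and
\item the letter $w_i$, if $j=0$.
\end{itemize}
A \textit{tile system} consists of a finite set of \textit{marks} and, for each type, a set of \textit{tiles}; a tile assigns a mark to each side of the cell. A \textit{tiling} of $B$ chooses for each cell a tile of its type, so that the two marks on every side agree. The following is a version of the usual simulation of machines by tiles \cite{tilings}.

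\begin{theorem}\label{tiles}
Let $L$ be in NP. There are a tile system, a polynomial $p$, and a polynomially bounded function $\tau$, with $\tau(a)$ computable in time polynomial in $a$, such that a board $(w,b)$ has no tiling if and only if
$$w=x01^m\text{ with } m\geq p(|x|),\qquad b>\tau(|w|),\qquad\text{and}\qquad x\notin L.$$
The tile system can be computed from a nondeterministic machine for $L$ with a polynomial clock.
\end{theorem}

\begin{proof}
For a suitable $p$ there is a nondeterministic one-tape machine which runs in polynomial time, never leaves the tape squares holding its input $w$, and accepts $w$ unless $w=x01^m$ with $m\geq p(|x|)$ and $x\notin L$. Let it move in full sweeps of the tape, and count the sweeps on a separate track, so that all computations on inputs of length $a$ halt after the same number $\tau(a)$ of steps. Take the standard tiles which force row $j$ to be the configuration of some computation after $j$ steps, where an accepting configuration is repeated, and omit the tiles with the rejecting state. This proves \ref{tiles}.
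\end{proof}

From now until the end of Section 6 we fix a tile system. \textit{Bounded} means bounded by a number that can be computed from it (and from $k$ and $H$).

We first add three new marks $\alpha,\beta,\gamma$. To each black type we add all tiles that have $\alpha$ on all sides but at most one. To each white type we add the tile with $\beta$ on all sides, and the tile with $\gamma$ on all sides. Every cell has at least two sides and no white tile uses $\alpha$, so the new black tiles occur in no tiling. Hence neither do the new white ones.

We now define a formula $\Phi_B$. For each side $e$ and mark $\mu$ there is a \textit{side variable} $(e,\mu)$. The \textit{literals of} a black cell are the variables of its sides, and the literals of a white cell are the negations of the variables of its sides. For a tile $t$ of a cell $c$, let $W_t$ be the set of literals of $c$ that hold when the variables $(e,t(e))$ are true and all others are false. The sets $W_t$ of a cell have equal size, and because of the new tiles every literal of $c$ is in one of them. A \textit{blocker} of $c$ is a minimal set meeting every $W_t$.

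The \textit{tour} $c_1,\ldots,c_n$ of $B$ starts at $(0,0)$ and goes up column $0$, down column $1$ as far as row $1$, up column $2$, and so on. It goes down the last column to row $0$, and then along row $0$ to $(1,0)$. It visits every cell once, the colors alternate, and the type of a cell determines the direction of the next move. Take \textit{signal variables} $\sigma_1,\ldots,\sigma_{n+2}$. The \textit{input} of $c_m$ is $\sigma_m$, its \textit{output} is $\sigma_{m+2}$, and its clauses are
\begin{align*}
&\neg\sigma_m\vee\bigvee_{\ell\in Y}\ell &&\text{for each blocker $Y$ of $c_m$, and}\\
&\neg\sigma_m\vee\sigma_{m+2}\vee\bigvee_{\ell\in W_t}\neg\ell &&\text{for each tile $t$ of $c_m$.}
\end{align*}
The formula $\Phi_B$ consists of the clauses of all cells, and three \textit{control clauses}
$$\sigma_1\vee\sigma_2,\qquad \neg\sigma_{n+1}\vee\sigma_2,\qquad \neg\sigma_{n+2}\vee\sigma_1.$$
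Note that every variable occurs with both signs, and that every side variable occurs in clauses of both its cells.

\begin{theorem}\label{formula}
The following hold:
\begin{enumerate}[(a)]
\item $\Phi_B$ is satisfiable if and only if $B$ has a tiling.
\item The clauses of a cell are satisfied if its input is false, and also if its output and all its literals are true.
\item For every clause $C$ of a cell $c$, some assignment with the input of $c$ true and its output false violates $C$ and no other clause of $c$.
\item For every control clause, some assignment with $\sigma_1=\sigma_{n+1}$ and $\sigma_2=\sigma_{n+2}$, not both true, violates it and no other control clause.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a tiling, make all signal variables true, and make $(e,\mu)$ true exactly when $e$ has mark $\mu$. This satisfies $\Phi_B$. Conversely, take a satisfying assignment. If the input of a cell is true, then its true literals meet every blocker, so they include some $W_t$, and so its output is true. Since $n$ is even, the control clauses now imply that all signal variables are true. Thus every cell has a tile $t$ with all of $W_t$ true. On a side $e$, the black tile $t$ makes $(e,t(e))$ true, and the white tile $t'$ makes every variable of $e$ other than $(e,t'(e))$ false. Hence $t(e)=t'(e)$, and (a) follows.

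Statement (b) is immediate. For (c), if $C$ comes from a blocker $Y$, let the false literals of $c$ be those in $Y$. If $C$ comes from a tile $t$, let the true literals of $c$ be those in $W_t$. For (d), let $(\sigma_1,\sigma_2)$ be (false, false), (true, false) and (false, true), respectively. This proves \ref{formula}.
\end{proof}

\section{Gadgets}

In this section we turn $\Phi_B$ into a labeled graph in which the loss of any vertex frees a clause.

A \textit{network} is a graph with a finite set of \textit{states} at every vertex, and a set of allowed pairs of states on every edge. A \textit{solution} chooses a state for every vertex so that all edges get allowed pairs. We use networks of two kinds, and treat them together until the end of Section 4.

\begin{itemize}
\item A \textit{line network} is the line graph of a graph of maximum degree at most three, and its solutions are its $3$-colorings. A \textit{port} is an ordered pair of its vertices. The port is \textit{true} if they get the same color, and \textit{false} otherwise. The colorings $(1,1)$ and $(1,2)$ of a port are \textit{standard}.
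\item A \textit{clause network} is the incidence graph of a formula with three literals in each clause, repetitions allowed. The states of a variable are true and false, the states of a clause are its literals, and the chosen literal must be true. A \textit{port} is a variable, and both its states are \textit{standard}.
\end{itemize}

A \textit{gadget} is a network with disjoint ports and a \textit{requirement}. In a line network, the vertices of these ports must be pendant edges of the underlying graph, so that identifying a port of one gadget with a port of another again gives a line network. An \textit{or-gadget} has ports $z_1,\ldots,z_r$ and requires that some $z_i$ be true. A \textit{fan} has a port $u$, called its \textit{root}, a literal $\ell\in\{u,\neg u\}$, and ports $z_1,\ldots,z_r$. It requires that $\ell$ hold if some $z_i$ is true.

We need the following consequence of the work of Holyer \cite{Holyer}.

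\begin{theorem}\label{holyer}
For every formula $\phi$ in conjunctive normal form one can construct a graph of maximum degree three with a pair of pendant edges for each variable, all these edges being pairwise disjoint, with the following property. A $3$-coloring of these edges extends to a $3$-edge-coloring if and only if $\phi$ is satisfied by making true exactly the variables whose two edges have the same color.
\end{theorem}

\noindent Indeed, Holyer constructs three components. A coloring of the two pairs of his inverting component extends if and only if exactly one pair is true. His variable-setting component allows exactly the truth values in which all its pairs agree. His satisfaction-testing component allows exactly the truth values in which its three pairs are not all false. After two inverting components are attached in series to every pair, extendability depends only on the truth values. The components can then be composed freely, with long clauses split in the usual way.

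\begin{theorem}\label{gadgets}
For both kinds of networks there are or-gadgets for all $r\geq 2$, and fans for all $r\geq 1$, such that:
\begin{enumerate}[(a)]
\item a choice of states on the ports extends to a solution if and only if it meets the requirement;
\item for every vertex $v$, some choice of states on the ports violates the requirement, is standard on the root (if there is one), and extends to a solution once $v$ is deleted; and
\item the gadget is connected, and the vertices of its ports are pairwise non-adjacent.
\end{enumerate}
\end{theorem}

\begin{proof}
For clause networks, let the fan have clauses $\neg z_i\vee\ell$, and let the or-gadget have clauses
$$z_1\vee y_1,\quad \neg y_1\vee z_2\vee y_2,\quad\ldots,\quad \neg y_{r-1}\vee z_r,$$
repeating a literal where necessary. Each clause is the only one violated by some assignment that violates the requirement. It can be ignored if it, or one of its variables, is deleted. So (a), (b) and (c) hold.

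For line networks, start with \ref{holyer}, and delete vertices outside the ports as long as (a) remains true. Then (b) holds for every $v$ outside the ports, since the root can be made standard by permuting colors. Say that a port vertex \textit{repairs} a violating coloring of the ports if recoloring it meets the requirement. In an or-gadget, every port vertex repairs every violating coloring. In a fan, a coloring with $\ell$ false and exactly one $z_i$ true is repaired by each vertex of $u$ and of $z_i$. This gives (b) for port vertices.

Suppose that the gadget splits into two non-empty parts with no edges between them. By minimality both contain port vertices, and so some violating coloring is repaired by a vertex of either part. This coloring then extends to each part, contrary to (a). This proves \ref{gadgets}.
\end{proof}

Define a network $M_B$ as follows. Take an or-gadget for each clause $C$ of $\Phi_B$, with a port $z_{\ell,C}$ for each literal $\ell$ of $C$. Take a fan for each literal $\ell$, with the ports $z_{\ell,C}$. The two fans of a variable share their root, which we call the port of that variable. Then $M_B$ is connected and has bounded degree. By \ref{formula} and \ref{gadgets}, it has a solution if and only if $B$ has a tiling.

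The \textit{core} of a cell $c$ is the union of the or-gadgets of its clauses and the fans of the two signal literals occurring in them. The \textit{control core} is defined in the same way from the control clauses. Cores are connected. The \textit{region} $R(c)$ is the union of the core of $c$, the fans of the side variables of $c$, and the or-gadgets of the cells that share a side with $c$.

The \textit{description} of a gadget names its clause or literal relative to its cell, and gives the type of that cell. For the fan of a side variable it gives the types of both cells, and for a gadget of the control core it just names the gadget. Gadgets with the same description are identical copies. The \textit{label} of a vertex lists the descriptions of the one or two gadgets containing it, and says which vertex of each it is. The number of labels is bounded, and the labels determine the states and the allowed pairs. We will use the following facts without further comment.
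\begin{itemize}
\item Every edge has an end that lies in only one gadget.
\item The neighbors of a vertex have distinct labels, and their number is determined by its label.
\item Cells that share a variable are at distance at most two. Hence, in a connected subgraph of $M_B$, the labels determine the relative positions of all the cells involved.
\item The regions of two cells with the same residues modulo $6$ are disjoint, and there are no edges between them.
\end{itemize}

Every vertex of the or-gadget of $C$ is said to \textit{release} $C$. A vertex $v$ of the fan of $\ell$ \textit{releases} $C$ if $z_{\ell,C}$ is true in a choice of states as in \ref{gadgets}(b). Thus every vertex releases some clause. Let $V(c)$ be the set of vertices that release a clause of $c$. It includes the core of $c$ and lies in $R(c)$. If $c$ and $c'$ share a side, then the fans of the variables of that side lie in $V(c)\cup V(c')$, and they connect the two cores.

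An assignment to the variables of $\Phi_B$ gives a value to every port, where $z_{\ell,C}$ gets the value of $\ell$.

\begin{theorem}\label{release}
Let $R$ be the region of a cell $c$, or the control core. Let $v$ release a clause $C$ of $c$, or a control clause $C$, respectively. Take an assignment that violates $C$ and no other clause whose or-gadget is in $R$. Then $R\setminus v$ has a solution in which every port shared with a gadget outside $R$ has the standard states for its value.
\end{theorem}

\begin{proof}
Solve the gadget through which $v$ releases $C$ by \ref{gadgets}(b). If it is the or-gadget of $C$, its ports are all false, as they are in the assignment. If it is the fan of $\ell$, then its root is standard and agrees with the assignment, since $\ell$ is false in both. Some ports of this fan, including $z_{\ell,C}$, change from false to true. In either case, no port of this gadget other than a root is shared with a gadget outside $R$.

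Give all other ports their standard states. Every other gadget of $R$ now has its requirement met, and we apply \ref{gadgets}(a). This proves \ref{release}.
\end{proof}

\section{Following the Signals}

An \textit{embedding} of a labeled graph is a label-preserving isomorphism onto an induced subgraph of some $M_B$. A labeled graph is \textit{$q$-local} if each of its induced subgraphs with at most $q$ vertices has an embedding. Its labels then make it a network. The board may be different for different subgraphs, so a $q$-local graph need not lie in any $M_B$.

\begin{theorem}\label{lemma}
For some bounded $q$ there is an algorithm that behaves as follows.

\bigskip

{\bf Input:} A $q$-local labeled graph $M$.

\bigskip

{\bf Output:} Either a determination that $M$ has a solution, or a board $B$ such that one component of $M$ is isomorphic to $M_B$, with its labels, and every other component has a solution.

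\bigskip

{\bf Running time:} Polynomial in $|V(M)|$.
\end{theorem}

\begin{proof}
We only embed sets of bounded size, and we take $q$ larger than all of them. Since gadgets and cores are connected, a labeled copy of one in $M$ is mapped onto a gadget or core by every embedding. In particular, two copies with the same description that share a vertex are equal. Also, a vertex of a copy has no neighbor outside the copy whose label belongs to the same gadget.

We follow the black signal by the procedure below; the white signal is followed in the same way, starting from $\sigma_2$. Let $P$ be the set of vertices of $M$ labeled as vertices of the port of $\sigma_1$. Since each $M_B$ has only one such port, $P$ has bounded size and is mapped into that port by every embedding.

At a general step, $P$ is to be the input of a cell with known residues modulo $6$. Consider the vertices of $M$ whose labels place them in the region of a cell with these residues. Let $Z$ be the union of those components of the subgraph they induce that meet $P$. By locality, no such component is larger than the largest region, and so $Z$ has bounded size. Embed $Z$, together with the core found at the previous step if there is one. Then $P$ is mapped into the input port of a black cell $c$, and $Z$ is mapped into $R(c)$. (If $P$ is empty, let $c$ be the first cell of any board.)

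If some vertex of $V(c)$ is not in the image of $Z$, we say that the signal \textit{stops}. Otherwise we say that $Z$ is \textit{passed}. In this case $Z$ is connected and includes a copy of the core of $c$, which we call a \textit{passed core}. We replace $P$ by the output port of this copy. If its labels place it in the control core, the signal \textit{returns}, and otherwise we repeat the step.

A passed core is determined by its output port, and the first port is not the output of a cell. Hence no port is visited twice, and the procedure ends within $|V(M)|$ steps.

\step{(1) If a signal stops, then $M$ has a solution.}

\noindent Proof: By symmetry let it be the black signal. Give the side variables the values that make all literals of black cells true. For each description of a gadget and each choice of values meeting its requirement, fix a solution that is standard on the ports. Now assign states to the vertices of $M$, according to their labels, as follows.
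\begin{itemize}
\item On vertices labeled as in the control core, use the assignment in which $\sigma_1$ is the only true signal variable.
\item On the passed black cores, use the assignment with input and output true.
\item On all other vertices, use the assignment with all signal variables false. We call these states \textit{idle}.
\end{itemize}
By \ref{formula}(b), all requirements involved are met. The three rules give the same values to the ports in fans of side variables. Every port of a signal variable that is made true, except for the last set $P$, has on each of its sides either a passed core or vertices of the control core. Consequently, the only edges that can get a forbidden pair join $P$ to vertices of $Z$.

Let $v\in V(c)$ be outside the image of $Z$, and let $C$ be a clause of $c$ released by $v$. Assign the variables of $c$ as in \ref{formula}(c), and leave all other variables idle. The cells that share a side with $c$ are white and have false inputs, so their clauses are satisfied. Take the solution of $R(c)\setminus v$ given by \ref{release}, and transfer it to $Z$.

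All edges within $Z$ now get allowed pairs. A vertex of $Z$ with a neighbor outside $Z$ is mapped to a port that $R(c)$ shares with another gadget. The input port of $c$ was true and is still true. All other such ports, including the output port, had idle states and still have them. So the edges leaving $Z$ are unaffected. This proves \textit{(1)}.

\bigskip

We may therefore assume that both signals return. The vertices labeled as in the control core form a set $Z_0$ of bounded size, which every embedding maps into the control core.

\step{(2) If $Z_0$ is not mapped onto the control core, then $M$ has a solution.}

\noindent Proof: A missing vertex releases a control clause. Take the assignment of \ref{formula}(d) for this clause, and apply \ref{release} to get states on $Z_0$. If $\sigma_1$ and $\sigma_2$ are false, use idle states elsewhere. Otherwise, by symmetry, $\sigma_1$ and $\sigma_{n+1}$ are true, and $\sigma_2$ and $\sigma_{n+2}$ are false. Use the last two rules in the proof of \textit{(1)}. Since the black signal returns, no edge gets a forbidden pair. This proves \textit{(2)}.

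\step{(3) If $Z_0$ is mapped onto the control core, then the component of $M$ that includes $Z_0$ is isomorphic to some $M_B$.}

\noindent Proof: Let $Z_1,Z_3,\ldots$ be the sets passed by the black signal, and $Z_2,Z_4,\ldots$ those passed by the white signal. Every embedding of $Z_m$ maps it into the region of a cell $c$, of a type determined by $Z_m$, and the image includes $V(c)$. Say that two of these sets are \textit{joined} if an embedding of their union assigns to them distinct cells that share a variable. Their union is then connected, and so every embedding puts them in the same relative position. By construction $Z_m$ and $Z_{m+2}$ are joined. So are $Z_1$ and $Z_2$, since their types force the positions $(0,0)$ and $(0,1)$.

Place $Z_1$ at $(0,0)$, and place $Z_{m+1}$ where the type of $Z_m$ directs the tour. We claim, by induction on $m$, that sets placed side by side are joined, in that relative position. Suppose that $m\geq 2$ and that $Z_m$ does not have the type of the cell $(1,0)$. Embedding $Z_{m-1}\cup Z_m$ shows that $Z_{m+1}$ exists. Embedding $Z_{m-1}\cup Z_m\cup Z_{m+1}$ shows that $Z_{m+1}$ is joined to $Z_m$ as claimed. By the shape of the tour, any other adjacency between $Z_{m+1}$ and an earlier set completes a $2\times 2$ square whose other three adjacencies are already known to be joins. (At $(1,0)$, treat the cell above first.) Embedding the four sets of the square proves the claim.

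Joined sets in a row agree in the part of their type that concerns $j$, and joined sets in a column agree in the part that concerns $i$. It follows that every column turns at row $1$ and at the height of column $0$, except that the last one descends to row $0$. The sequence then runs back to $(1,0)$, and there both signals return. Thus the sets $Z_m$ are placed on the cells of a board $B$, with the correct types.

Every gadget of $M_B$ lies in a core, or in $V(c)\cup V(c')$ for two cells sharing a side. So the copies of the sets $V(c)$, together with $Z_0$, define a label-preserving homomorphism from $M_B$ to $M$. It is a bijection on every neighborhood. Hence it is a covering map onto a component of $M$, and all its fibers have the same size. A label of the control core occurs only once in $M_B$, so that size is one. This proves \textit{(3)}.

\bigskip

In the situation of \textit{(3)}, the other components have no vertex labeled as in the control core, and the idle states solve them. Each step of the procedure inspects a labeled graph of bounded size, and $B$ is read from the types of the passed sets. This proves \ref{lemma}.
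\end{proof}

\section{Three Colors}

It remains to remove the labels. An \textit{encoding for $(k,H)$} consists of a finite family $\mathcal F$ with $H\in\mathcal F$, and an $\mathcal F$-free graph $G_B$ for each board $B$, such that:
\begin{enumerate}[(E1)]
\item $G_B$ can be constructed in time polynomial in the size of $B$, and is $k$-colorable if and only if $B$ has a tiling;
\item given an $\mathcal F$-free graph $G$, in polynomial time one can either determine that $G$ is $k$-colorable, or find a board that has a tiling if and only if $G$ is $k$-colorable; and
\item an induced subgraph of $G_B$ that is not $k$-colorable has at least as many vertices as $B$ has cells.
\end{enumerate}

In both of our constructions, $\mathcal F$ consists of $H$ and of all graphs with at most $q'$ vertices that are contained in no $G_B$, where $q'$ is bounded and sufficiently large. An \textit{embedding} of an unlabeled graph is an isomorphism onto an induced subgraph of some $G_B$.

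The family $\mathcal F$ can be computed from the tile system. To see this, consider $q'$ vertices of $G_B$. Removing six consecutive rows or columns of $B$, far from these vertices and from the border, does not change the graph they induce. So only boards of bounded size need be examined.

\begin{theorem}\label{three}
If $H$ is not a linear forest, then there is an encoding for $(3,H)$.
\end{theorem}

\begin{proof}
We use line networks. If $H$ has no triangle, let $Q=K_4$ and let $e$ be any edge of $Q$. Otherwise let $Q$ be the Gr\"otzsch graph, and let $e$ be an edge at its vertex of degree five. In both cases $Q$ is not $3$-colorable, but all its proper subgraphs are.

A \textit{link} is a copy of $Q$ with $e$ deleted, and its \textit{ends} are the ends of $e$. A link is $2$-connected, is not a cycle, and has at most eleven vertices. Its ends can be recognized from the degrees. They get the same color in every $3$-coloring of the link. If any vertex of the link is deleted, then every coloring of the remaining ends extends. A \textit{chain} is a sequence of links in which the second end of each is identified with the first end of the next.

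To obtain $G_B$, replace each vertex $v$ of $M_B$ by a chain. The number of links depends only on the label of $v$, is different for different labels, and exceeds both $11$ and $|V(H)|$. For each edge $uv$ of $M_B$, add a \textit{connecting edge} between an end of the chain of $u$ and an end of the chain of $v$.

The ends are chosen as follows. The neighbors of $v$ form two cliques of size at most two, one for each end of $v$ in the underlying graph, and the edges between these cliques form a matching. If $Q=K_4$, assign one clique to each end of the chain. Otherwise, split the neighbors into two stable sets of size at most two, by a rule depending only on the label of $v$, and assign one to each end. In both cases every vertex is incident with at most two connecting edges.

If $Q$ is the Gr\"otzsch graph, then $G_B$ has no triangle. If $Q=K_4$, then every neighborhood in $G_B$ is the union of two cliques, and every induced cycle other than a triangle traverses a whole chain. In this case $H$ contains the claw or a cycle of length at least four. So in both cases $G_B$ is $H$-free. Also, $G_B$ is $3$-colorable if and only if $M_B$ is, and (E1) holds.

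A cycle of $G_B$ with edges both inside and outside a link traverses a whole chain. Hence the only copies of a link in $G_B$ are the links of the chains.

Now let $G$ be $\mathcal F$-free. Then $G$ has bounded degree. By the previous paragraph, the induced copies of a link in $G$ fit together into disjoint maximal chains of bounded length, which we call \textit{strings}. A string is \textit{anchored} if each of its two ends is adjacent to an end of a string. Every embedding of such a string, together with these neighboring strings, maps it onto a whole chain of $G_B$. So its length gives it a label. Let $M$ be the labeled graph whose vertices are the anchored strings, two being adjacent if an edge joins them. It is $q$-local, and can be found in polynomial time.

\step{(1) $G$ is $3$-colorable if and only if $M$ is.}

\noindent Proof: A $3$-coloring of $G$ gives one of $M$, since the two ends of a string have the same color. Conversely, a $3$-coloring of $M$ gives one of the union of the anchored strings. So it is enough to show that a minimal obstruction $G'$ contained in $G$ lies in this union.

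Let $v\in V(G')$, and embed the ball of radius $20$ around $v$ in $G'$. Suppose that $v$ or a neighbor of $v$ is mapped to an inner vertex of a link $K$. Among the vertices mapped to inner vertices of $K$, let $Y$ be the component containing it. All neighbors of $Y$ in $G'\setminus Y$ are mapped to ends of $K$. Unless $Y$ and these neighbors are mapped onto $K$, every $3$-coloring of $G'\setminus Y$ extends to $G'$, which is impossible.

Thus every edge of $G'$ at $v$ either lies in a link of $G'$ or is mapped to a connecting edge. Since $v$ has degree at least three, it lies in a link of $G'$. So $G'$ consists of strings and of edges between their ends. If an end of one of these strings had no neighbor outside the string, then the last link would be a $3$-colorable end-block of $G'$, contrary to minimality. Hence all strings of $G'$ are anchored, and they are also anchored strings of $G$. This proves \textit{(1)}.

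\bigskip

Now (E2) follows from \textit{(1)} and \ref{lemma}. For (E3), let $G$ be an induced subgraph of $G_B$ that is not $3$-colorable. Then $M$ is a labeled induced subgraph of $M_B$, and by \ref{lemma} it has a component isomorphic to some $M_{B'}$. Labels determine degrees and $M_B$ is connected, so this component is all of $M_B$. This proves \ref{three}.
\end{proof}

We record two more properties of the case $Q=K_4$. First, every $\mathcal F$-free graph has maximum degree at most four and does not contain $K_5$, and so it is $4$-colorable by Brooks' theorem. Second, if the algorithm of (E2) outputs $B$, then $G$ contains $G_B$. This is because embedding a string together with its neighboring strings shows that they are divided between its two ends as in $G_B$.

\section{Excluding a Path}

A large connected $P_t$-free graph cannot have bounded degree, so here we use a different construction.

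\begin{theorem}\label{paths}
Let $k=4$ and $t=7$, or let $k\geq 5$ and $t=6$. If $H$ contains $P_t$, then there is an encoding for $(k,H)$.
\end{theorem}

\begin{proof}
We use clause networks. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ of $M_B$ by a \textit{spider}. This has new variables $y_{i,h}$, a \textit{center} $y_{1,0}\vee y_{2,0}\vee y_{3,0}$, and for $i=1,2,3$ a \textit{leg} consisting of the clauses
$$\neg y_{i,h-1}\vee y_{i,h}\vee y_{i,h}\quad(1\leq h\leq n_i),\qquad \neg y_{i,n_i}\vee\neg y_{i,n_i}\vee\ell_i.$$
The number $n_i$ encodes injectively the label of the clause, the index $i$, and the label of the variable of $\ell_i$. The resulting formula $\Psi_B$ is satisfiable if and only if $B$ has a tiling.

Next we apply the reduction of Huang \cite{Huang}. If $k=4$, let $J$ be a cycle of length seven, and let $j_1,j_2,j_3$ be pairwise non-adjacent vertices of it. If $k=5$, let $J$ consist of a triangle, three vertices $j_1,j_2,j_3$ each adjacent to a different pair of its vertices, and a seventh vertex adjacent to $j_1,j_2,j_3$. If $k>5$, add to the latter graph a clique of size $k-5$ adjacent to all its vertices. In every case $J$ is a $P_t$-free minimal obstruction to $(k-2)$-coloring, and $J\setminus\{j_1,j_2,j_3\}$ has a clique of size $k-2$.

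The graph $G_B$ has vertex set $X\cup U\cup C$, defined as follows.
\begin{itemize}
\item For each variable $x$ of $\Psi_B$, the set $X$ has three vertices $x$, $\neg x$ and $d_x$, with an edge between $x$ and $\neg x$.
\item For each clause there is a copy of $J$, with $j_1,j_2,j_3$ in $C$ and its other vertices in $U$. If the $i$th literal of the clause is $\ell$, with variable $x$, then $j_i$ is adjacent to $\ell$ and to $d_x$.
\item Every vertex of $X$ is adjacent to every vertex of $U$.
\end{itemize}
Apart from the edges between $X$ and $U$, all degrees are at most a bounded number $D$, which does not depend on the numbers $n_i$. Let $s=2D+1$, and choose all $n_i$ larger than $s$.

\step{(1) $G_B$ is $P_t$-free.}

\noindent Proof: An induced path that avoids $X$ lies in a copy of $J$. Each component of $G_B\setminus U$ arises from a five-cycle by replacing two vertices by stable sets, and so is $P_5$-free. If an induced path meets both $X$ and $U$, then its vertices in $X\cup U$ form a subpath with at most three vertices. Since $C$ is stable, the whole path has at most five. This proves \textit{(1)}.

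\bigskip

Fix a sufficiently large bounded number $q_1$. A partition $(X,U,C)$ of the vertex set of a graph is \textit{good} if every induced subgraph with at most $q_1$ vertices has an embedding that respects the partition.

\step{(2) Given a graph $G$ with a good partition, one can find in polynomial time a $q$-local labeled graph $M$ that has a solution if and only if $G$ is $k$-colorable. If $M$ is non-empty, then $G$ has a $K_{s,s}$ subgraph.}

\noindent Proof: Each component of $G\setminus X$ embeds into a copy of $J$. Call it \textit{full} if it is all of $J$, and each of its three vertices in $C$ has two neighbors in $X$. Call such a pair of neighbors a \textit{literal pair}. Two distinct literal pairs either are disjoint with no edge between them, or have the form $\{d,x\}$ and $\{d,x'\}$ with $x$ adjacent to $x'$. In the second case we regard them as negations of each other. Each pair has at most one negation. The full components thus define a formula $\psi$.

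We claim that $G$ is $k$-colorable if and only if $\psi$ is satisfiable. Suppose that $\psi$ is satisfiable. Since $X$ induces a graph of maximum degree at most one, we can color it with colors $1$ and $2$ so that all true literal pairs are monochromatic. Consider a component of $G\setminus X$ that is all of $J$. Whether or not it is full, it has a vertex in $C$ whose neighbors in $X$ use at most one color. Give this vertex color $1$ or $2$. What remains of each component is a proper induced subgraph of $J$, and can be colored with $3,\ldots,k$.

Conversely, suppose that $G$ is $k$-colorable. We may assume that some literal of $\psi$ occurs together with its negation. Then $X$ spans an edge, and $U$ includes a clique of size $k-2$. So $X$ uses exactly two colors, and $U$ uses neither. Every full component has a vertex in $C$ with one of these two colors, and the literal pair of this vertex is monochromatic. A pair and its negation are not both monochromatic, and so $\psi$ is satisfiable. This proves the claim.

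Every set of boundedly many clauses of $\psi$ occurs in some $\Psi_B$, up to renaming and negating variables. As long as some clause has a literal whose negation does not occur, delete that clause; this does not affect satisfiability. Take a remaining clause, and embed all remaining clauses within a large bounded distance of it. Its image lies in a spider. Each new variable of this spider occurs positively in one clause of $\Psi_B$ and negatively in one, and so the image includes the whole spider.

Spiders can be recognized from their clauses. The center is the only clause with three distinct variables. Going out along a leg, the last clause is the first one in which the variable shared with the previous clause is repeated. So the remaining clauses split into spiders in a unique way. The lengths of the legs give the labels of the clauses and variables that the spiders stand for, and hence also the signs of the variables. By locality these agree for spiders with a common variable.

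Replace each spider by the clause it stands for, and let $M$ be the labeled incidence graph of the result. It is $q$-local, and it has a solution if and only if $\psi$ is satisfiable. Finally, a single spider accounts for at least $s$ vertices in each of $X$ and $U$. This proves \textit{(2)}.

\bigskip

For $G=G_B$ we have $\psi=\Psi_B$, and so (E1) holds. An induced subgraph of $G_B$ inherits a good partition, and for it $M$ is a labeled induced subgraph of $M_B$. So (E3) follows as in \ref{three}. Now let $G$ be $\mathcal F$-free.

\step{(3) If $G$ has a $K_{s,s}$ subgraph, then a good partition can be found in polynomial time.}

\noindent Proof: Let $S_1,S_2$ be the sides of such a subgraph, and consider an embedding of it. All its vertices have degree more than $D$, and so are mapped into $X\cup U$. Suppose that a vertex of $S_1$ is mapped into $X$. Then more than $D$ vertices of $S_2$ are mapped into $U$, so all of $S_1$ is mapped into $X$, and so all of $S_2$ is mapped into $U$. The same holds with $X$ and $U$ exchanged. Moreover, a vertex of $G_B$ is adjacent to all of a set of $s$ vertices of $U$ if and only if it is in $X$, and vice versa.

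Let $N_i$ be the set of vertices of $G$ adjacent to all of $S_i$, and let $N_0$ be the set of remaining vertices. One of $(N_1,N_2,N_0)$ and $(N_2,N_1,N_0)$ is good. Otherwise, take a set of at most $q_1$ vertices witnessing each failure, and embed both sets together with $S_1\cup S_2$. This embedding respects one of the two partitions, a contradiction. This proves \textit{(3)}.

\step{(4) If $G$ has no $K_{s,s}$ subgraph, then $G$ is $k$-colorable.}

\noindent Proof: Suppose that $G$ contains a minimal obstruction $G'$. By \textit{(1)}, $G'$ is $P_t$-free. There is a number $h$, computable from $s$ and $t$, such that every graph with an $h$-vertex path as a subgraph contains $P_t$ or has a $K_{s,s}$ subgraph \cite{GRS,ALR}. So a depth-first search tree of $G'$ has depth less than $h$.

Let $v$ be a vertex of this tree. By minimality, for each child of $v$ there is a coloring of the path from the root to $v$ that extends to the subtrees of all other children, but not to the subtree of this one. So $v$ has at most $k^h$ children, and $G'$ has bounded size. Thus $G'$ has an embedding, and so a good partition. Apply \textit{(2)} to $G'$. The resulting graph $M$ has no solution and is therefore non-empty. Hence $G'$ has a $K_{s,s}$ subgraph, a contradiction. This proves \textit{(4)}.

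\bigskip

Now (E2) follows from \textit{(2)}, \textit{(3)}, \textit{(4)} and \ref{lemma}. This proves \ref{paths}.
\end{proof}

\section{Main Result}

We can now prove \ref{main}, in the following effective form.

\begin{theorem}\label{main'}
Let $k$ and $H$ be as in \ref{main}. From a nondeterministic machine with a polynomial clock, accepting a language $L$, one can compute a finite family $\mathcal F$ with $H\in\mathcal F$ such that:
\begin{enumerate}[(a)]
\item if $L$ is nontrivial, then $k$-COLORING for $\mathcal F$-free graphs is polynomially equivalent to $L$;
\item if $L=\{0,1\}^*$, then every $\mathcal F$-free graph is $k$-colorable; and
\item if $L\neq\{0,1\}^*$, then there are infinitely many $\mathcal F$-free minimal obstructions to $k$-coloring.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the tile system of \ref{tiles}, and the encoding of \ref{three} or \ref{paths}. Say that a board $(w,b)$ \textit{represents} $x$ if $w=x01^m$ with $m\geq p(|x|)$, and $b>\tau(|w|)$. A board has no tiling if and only if it represents a word outside $L$.

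Given $x$, construct a board $B$ of polynomial size that represents it. By (E1), the map $x\mapsto G_B$ reduces $L$ to $k$-COLORING for $\mathcal F$-free graphs. Conversely, given an $\mathcal F$-free graph, run the algorithm of (E2). If it outputs a board that represents a word $x$, output $x$. In all other cases the graph is $k$-colorable, and we output a fixed member of $L$. This gives (a) and (b).

If $x\notin L$, then arbitrarily large boards represent $x$, and (c) follows from (E1) and (E3). This proves \ref{main'}.
\end{proof}

\begin{proof}[Proof of \ref{conseq}]
If P${}\neq{}$NP, then by Ladner's theorem \cite{Ladner} some language in NP is neither in P nor NP-complete. The first statement follows from \ref{main'}(a).

For a Turing machine $T$, let $A_T$ be the set of words $x$ such that $T$ halts on the empty input within $|x|$ steps. The language $\text{SAT}\cup A_T$ is NP-complete if $T$ never halts, and has finite complement otherwise. Applying \ref{main'} to it reduces the halting problem, or its complement, to each question in the second statement. The complement of $A_T$ equals $\{0,1\}^*$ if and only if $T$ never halts. Applying \ref{main'}(b) and (c) to it gives the third statement.

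Finally, if $k=3$ and $H$ is the claw, then all our $\mathcal F$-free graphs are $4$-colorable, and so COLORING for them reduces to $3$-COLORING. This proves \ref{conseq}.
\end{proof}

\begin{proof}[Proof of \ref{one}]
List the nondeterministic machines as $N_1,N_2,\ldots$, each occurring infinitely often. Let $L_r$ be the set of words $x$ accepted by $N_r$ within $(|x|+2)^r$ steps. Every language in NP is some $L_r$.

Call $0001^{j+1}000$ the \textit{$j$th marker}. For each $r$ and $x$ define a word $\langle r,x\rangle$ as follows. It begins with the $j$th markers for all $j\in\{1,\ldots,r+|x|\}\setminus\{r\}$, with zeros inserted so that each starts at a positive multiple of six. Then comes a code for $(r,x)$ with no two consecutive ones, followed by $(|x|+2)^r$ zeros. Let $L^*$ consist of all words except the words $\langle r,x\rangle$ with $x\notin L_r$. Then $L^*$ is in NP. Let $\mathcal F_0$ be the family that the proof of \ref{main'} gives for $L^*$, with $k=3$ and the claw.

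Take a board $B$ whose word has the $r$th marker starting at a positive multiple of six and ending before the last column. Consider the cells of row $0$ that carry its middle part $01^{r+1}0$. Let $H_r$ be the subgraph of $G_B$ induced by the chains of the vertices in the cores of these cells, and in the fans of the variables of the sides between them. The labels of these vertices depend only on the marker, and so $H_r$ does not depend on $B$.

Conversely, suppose that some $G_{B'}$ contains $H_r$. The anchored strings of $H_r$ are mapped onto chains with the same labels. They correspond to the non-pendant edges of a connected graph, and so they form a connected labeled graph. They include ports of variables of all the sides just mentioned, and the labels of these ports record the letters. Hence the word of $B'$ has the factor $01^{r+1}0$.

Now let $L=L_r$ be nontrivial. If $B$ represents $\langle r,x\rangle$, then its word has no factor $01^{r+1}0$, and so $G_B$ is $H_r$-free. Thus $L$ reduces to $3$-COLORING for $(\mathcal F_0\cup\{H_r\})$-free graphs.

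For the other direction, let $G$ be such a graph, and run the algorithm of (E2). Unless it outputs a board $B$ that represents some $\langle r',x\rangle$, the graph $G$ is $3$-colorable. If it does, then $G$ is $3$-colorable if and only if $x\in L_{r'}$. Moreover $G$ contains $G_B$, so the $r$th marker is not among the markers of $\langle r',x\rangle$. Hence either $r'=r$, and we output $x$, or $r'+|x|<r$. There are only finitely many pairs $(r',x)$ of the second kind, and their answers can be stored in a table. This proves \ref{one}.
\end{proof}

\end{document}
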